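\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Classifying permutation polynomials]{Classifying the permutation polynomials $X+\gamma\Tr(X^k)$ for the absolute trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

For a prime power $q$ and an integer $n\ge2$, write $\Tr_{q^n/q}(X):=\sum_{i=0}^{n-1}X^{q^i}$.
Kyureghyan and Zieve \cite[Thm.~1.1]{KZ} gave nine families of polynomials $X+\gamma\Tr_{q^n/q}(X^k)$ which permute $\F_{q^n}$.
A computer search over odd $q$ with $q^n<5000$ led them to suggest that, trivial cases aside, these families account for most examples.
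We prove a converse of this kind when $q$ is an odd prime $p$, with no restriction on the size of $k$ or on $\gamma$.

Write $\Tr:=\Tr_{p^n/p}$. Conjugation by $\gamma X$ turns $X+\gamma\Tr(X^k)$ into $X+\Tr(cX^k)$ with $c=\gamma^k$, and we allow $c$ to be arbitrary.
Call $(k,c)$ and $(k',c')$ \emph{equivalent} if $k'\equiv p^ik\pmod{p^n-1}$ and $c'=c^{p^i}$ for some $i$. Equivalent pairs define the same function.

\begin{theorem}\label{main}
There is an effectively computable absolute constant $C_0$ with the following property.
Let $p$ be an odd prime, $n\ge2$, $k\ge1$ and $c\in\F_{p^n}$, where $\Tr(cx^k)$ does not vanish identically on\/ $\F_{p^n}$. Assume that
\[
n\le3,\qquad\text{or}\qquad k\equiv1\pmod{p-1},\qquad\text{or}\qquad p^n>C_0.
\]
Then $X+\Tr(cX^k)$ permutes\/ $\F_{p^n}$ if and only if, up to equivalence, one of the following holds:
\begin{description}
\item[(a)] $n=2$, $p\ge5$, $c=-1/3$, $k=2p-1$
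\item[(b)] $n=2$, $p\equiv1\pmod3$, $c=1$, $k=(p^2+p+1)/3$
\item[(c)] $n=2$, $p\equiv1\pmod4$, $c=1/2$, $k=(p+1)^2/4$
\item[(d)] $n=2$, $p=7$, $c=\pm1$, $k=10$
\item[(e)] $n=3$, $c=1$, $k=(p^2+1)/2$
\item[(f)] $n=3$, $c=-1/2$, $k=p^2-p+1$
\item[(g)] $c^{p^\ell}=-c$, $k=p^\ell+1$ for some $\ell\ge1$
\item[(h)] $\Tr(c)\ne-1$, $k=1$.
\end{description}
\end{theorem}

The new assertion is that the list is complete. Eight of the nine families in \cite{KZ} have $n\le3$ and $k\equiv1\pmod{q-1}$, and under either of these conditions our result covers every odd prime $q$.
We fall short of a full classification in two respects.
We leave open finitely many fields with $n\ge4$, where an unlisted example would need one base-$p$ digit of $k$ to exceed the sum of the others.
We also do not treat non-prime $q$, for which the list must be longer.

Our proof applies Hermite's criterion on each coset of $\F_p$, and reads the result as a differential equation for polynomials in the conjugates $X^{p^i}$.
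A solution of this equation cannot have an isolated term of high degree, and we reach most of our contradictions by exhibiting such a term.
When this is impossible, as happens for $n=2$ and $n=3$, a few explicit power sums determine $k$ and $c$.

Charpin and Kyureghyan \cite{CK1,CK2} treated the examples in which $\gamma$ is a linear translator of $\Tr(X^k)$; these give (g) and (h).
Hou \cite{Hou} settled the exponent $k=2q-1$ with $n=2$ by means of Hermite's criterion.
The examples left unexplained in \cite{KZ} were studied by Ma and Ge \cite{MG} and by Zha, Hu and Zhang \cite{ZHZ}, and families with $q$ even were found in \cite{LQCL}.
These papers, like the more recent \cite{Garg,HKK}, concern exponents of prescribed shapes.
The idea of isolating one term in Hermite's criterion is familiar from work on permutation binomials, such as \cite{MZ,Fan}.

Section~\ref{general} contains our general tools. Sections \ref{nonsing} and \ref{repeated} restrict the digits of $k$.
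Sections \ref{two}--\ref{three} complete the proof of Theorem~\ref{main} when $n\le3$ or $k\equiv1\pmod{p-1}$, and Sections \ref{moderate} and \ref{dominant} treat the remaining exponents.

\section{General remarks and necessary conditions}\label{general}

Put $f(X):=\Tr(cX^k)$ and $F(X):=X+f(X)$. As observed in \cite[Prop.~2.1]{KZ}, $F$ preserves each coset of $\F_p$, so it is bijective if and only if $t\mapsto t+f(x+t)$ permutes $\F_p$ for every $x\in\F_{p^n}$.

We first dispose of sufficiency. Cases (a), (b), (c), (e), (f) are cases (a), (c), (d), (g), (h) of \cite[Thm.~1.1]{KZ}, with $q=p$ and $\gamma=c$.
In case (d) we have $f(\omega+t)=\pm2(t^4-\omega^4)$ whenever $\omega^7=-\omega$, and $t\pm2t^4$ permutes $\F_7$.
In case (g) we have $f(x+t)=f(x)$. When $k=1$ we have $f(x+t)=f(x)+t\Tr(c)$, so (h) is both necessary and sufficient.

\emph{From now on we assume that $F$ permutes $\F_{p^n}$ and is not the identity.}
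Put $P:=p-1$ and write $k=\sum_{u=0}^{n-1}k_up^u$ with $0\le k_u\le P$, reading indices modulo $n$.
We may assume that $d:=\sum k_u$ is at least $2$. Put
\[
m:=P/\gcd(d-1,P),
\]
so that $m=1$ precisely when $k\equiv1\pmod P$.

Let the variable $x_u$ stand for $X^{p^u}$. A polynomial in $x_0,\dots,x_{n-1}$ is \emph{reduced} if all its exponents are at most $P$.
Each function on $\F_{p^n}$ is given by a unique reduced polynomial, which is reached by substitutions $x_u^p\to x_{u+1}$; each of these lowers the degree of a term by $P$.
We identify $f$ with
\[
f=\sum_ic_iM_i,\qquad\text{where }c_i:=c^{p^i}\text{ and }M_i:=\prod_ux_u^{k_{u-i}}.
\]
After like terms are collected the coefficients are conjugate, and hence nonzero.
We use multi-index notation, such as $x^e$, $|e|$ and $M^j:=\prod M_i^{j_i}$.

Let $\overline G$ be the result of deleting the non-reduced terms of $G$. This operation commutes with each $\partial_u:=\partial/\partial x_u$.
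Put $D:=\sum\partial_u$, $\theta_u:=x_u\partial_u$ and $\one:=(1,\dots,1)$, and let $G_{[r]}$ be the degree-$r$ part of $G(\one+x)$.
If $G$ is homogeneous of degree $\delta$ then
\begin{equation}\label{taylor}
\begin{gathered}
G(x+t\one)=\sum_rt^{\delta-r}G_{[r]},\\
D^iG=i!\,G_{[\delta-i]},\qquad DG_{[r+1]}=(\delta-r)G_{[r]}.
\end{gathered}
\end{equation}

\begin{proposition}\label{sums}
The following hold:
\begin{description}
\item[(a)] $D^{p-s}\,\overline{f^J}=0$ whenever $J\ge1$, $1\le s\le m$ and $J+s\le p$.
\item[(b)] $f_{[r]}=0$ whenever $r<d$ and $r\equiv d\pmod P$.
\item[(c)] Let $L$ be a linear form with $L(\one)=1$, let $1\le j\le P$, and let $\sum C_ex^e$ be the reduction of $(L+f)^j$. If $|\rho|=j$ then $\sum C_e\binom e\rho=0$, where the sum is over all $e$ for which $|e|-j$ is a positive multiple of $P$.
\end{description}
\end{proposition}

\begin{proof}
Recall that $\sum_{t\in\F_p}t^i$ is $-1$ if $i$ is a positive multiple of $P$, and is $0$ otherwise.
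Part (b) follows from $\sum_tf(x+t\one)=0$. Part (c) follows by taking the coefficient of $x^\rho$ in the function $\sum_t(L+f)(x+t\one)^j=\sum_t(L(x)+t)^j$, which is constant.

For (a), conjugating $F$ by elements of $\F_p^*$ shows that $X+\zeta f(X)$ is bijective whenever $\zeta^m=1$.
Thus $\sum_t(t+\zeta f(x+t\one))^j=\sum_tt^j$ for $j:=J+s-1$. Averaging against $\zeta^{-J}$ gives the identity of functions
\[
\sum_{\substack{1\le I\le J\\ I\equiv J\ (\mathrm{mod}\ m)}}\binom jI\sum_tt^{j-I}f(x+t\one)^I=0.
\]
The reduction of the summand indexed by $I$ has degree at most $I(d-1)+j-P$.
So the part of degree $J(d-1)+j-P$ comes from $I=J$ alone, and it is a nonzero constant times $D^{p-s}\overline{f^J}$.
\end{proof}

If $d=2$, say $k=p^\ell+1$, then $m=P$ and (a) gives $Df=0$. Since $Df$ induces $\Tr((c+c^{p^\ell})x^{p^\ell})$, this is case (g).
\emph{Henceforth we assume $d\ge3$.}

Since $D\theta_u-\theta_uD=\partial_u$ commutes with $D$, every polynomial $G$ satisfies
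\begin{equation}\label{euler}
D^rG=0\quad\Longrightarrow\quad D^{r+1}\theta_uG=0.
\end{equation}
We use the operators $\theta_u-\alpha$ to delete terms, as in the classical bound on the multiplicity of a root of a sparse polynomial.

\begin{lemma}\label{growth}
Let $G\ne0$ be reduced with $D^{p-s}G=0$, where $1\le s\le P$.
Let $\alpha_0>\alpha_1>\cdots$ be a sequence of integers which begins with the degree of $G$ in $x_u$, and which includes all exponents of $x_u$ in $G$ and all negative integers.
Then $s':=\alpha_0-\alpha_s$ is at most $P$, and the coefficient $H$ of $x_u^{\alpha_0}$ in $G$ satisfies $D^{p-s'}H=0$.
In particular, if $G$ has just one term then $s+\deg G\le P$.
\end{lemma}

\begin{proof}
Put $\beta:=\max(\alpha_s+1,0)$, and suppose that exactly $\nu$ of $\alpha_0,\dots,\alpha_{s-1}$ are nonnegative.
Apply $\partial_u^\beta$ and then a suitable polynomial of degree $\nu-1$ in $\theta_u$. By \eqref{euler} we obtain $D^r(x_u^\eta H)=0$ with $r:=p-s+\nu-1\le P$ and $\eta:=\alpha_0-\beta$. Here $r-\eta=p-s'$.
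In the Leibniz expansion, the coefficient of the lowest power of $x_u$ is a nonzero constant times $D^{\max(r-\eta,0)}H$. Hence $r>\eta$ and $D^{p-s'}H=0$.
The last assertion follows by treating each variable in turn.
\end{proof}

\begin{lemma}\label{count}
Let $J\ge1$, $1\le s\le m$, $J+s\le p$ and $|\rho|\le Jd-P$. Then the number of terms of $\overline{f^J}$ divisible by $x^\rho$ is either zero or greater than $s$.
\end{lemma}

\begin{proof}
These terms correspond to the terms of $\partial^\rho\overline{f^J}$, which is killed by $D^{p-s}$.
If there were between $1$ and $s$ of them, then at most $s-1$ operators $\theta_u-\alpha$ would leave a single term of degree at least $P$ which is killed by $D^P$. This contradicts Lemma~\ref{growth}.
\end{proof}

Call $k$ \emph{nonsingular} if the exponent vectors of $M_0,\dots,M_{n-1}$ are affinely independent modulo $p$.
If $k$ is singular then there is a nonconstant $\lambda\in\F_p^n$ having the same inner product with all these vectors, and by shifting $\lambda$ cyclically we may assume $\lambda_0\ne\lambda_1$.

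\section{The case that $m\ge2$ and $k$ is nonsingular}\label{nonsing}

\begin{theorem}\label{thm-nonsing}
If $m\ge2$ and $k$ is nonsingular, then $n=2$, $c\in\F_p$, $m\le3$, $d=1+P/m$, and $(m+4)(k_0-k_1)^2\equiv m+1\pmod p$.
\end{theorem}

\begin{proof}
Given $J$, nonsingularity provides operators $\ell_i$, of degree one in the $\theta_u$, such that $\ell_iM^j=j_iM^j$ whenever $|j|=J$.

Suppose first that $m(d-1)\ge2P$. Then $J:=\lceil P/d\rceil$ is at most $\min(m-1,P/2)$, and $M^j:=M_0^{J-1}M_1$ is reduced because $(J-1)d<P$.
The operator $\prod\binom{\ell_i}{j_i}$ has degree $J$ and isolates this term of $\overline{f^J}$.
So Proposition~\ref{sums}(a) with $s=J+1$ gives $D^PM^j=0$, contradicting Lemma~\ref{growth}.

Thus $m(d-1)=P$, so that $m\le P/2$, $d<p$ and $\deg f^m=P+m$.
A non-reduced term of $f^m$ is $x_u^p$ times a term of degree $m-1<p-m$. Hence Proposition~\ref{sums}(a) gives $D^{p-m}f^m=0$, and in particular $(f^m)_{[m]}=0$.
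If $f(\one)=0$ then this forces $f_{[1]}=0$, contrary to nonsingularity. So $\Tr(c)=f(\one)\ne0$.

Applying $\prod\binom{\ell_i}{j_i}$ with $|j|=m-1$ gives $D^P(M^jf)=0$, that is, $(M^jf)_{[m]}=0$.
Evaluate this at the indicator vector of a set $S$ of indices. Writing $d_i:=\sum_{u\in S}k_{u-i}$, we find that the degree-$m$ polynomial
\[
\Phi_S(X):=\sum_ic_i\binom{X+d_i}m
\]
vanishes at each sum of $m-1$ of the $d_i$, repetitions allowed.
If the $d_i$ took three values, then the Cauchy--Davenport theorem would give at least $2m-1>m$ roots. So they take at most two values.

With $|S|=1$ this shows that $k_u=\alpha+\beta\chi(u)$, where $\beta\ne0$ and $\chi$ is the indicator function of a set $T$ with $1\le|T|\le n/2$.
Suppose that two elements of $T$ differ by $l\ne0$. Then $\chi(u)+\chi(u+l)$ takes the value $2$ and has mean at most $1$, so it takes the value $0$, and therefore omits $1$. This gives $M_l=M_0$, which is false.
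So we may assume $T=\{0\}$.

Now let $0<|S|<n$ and $w:=\sum_{i\in S}c_i/\Tr(c)$. The roots of $\Phi_S$ are $(m-1)|S|\alpha+l\beta$ for $0\le l<m$.
We use N\"orlund's formula, which says that $\prod_{l=0}^{m-1}(Z+\frac{m-1}2-l)$ is $m!$ times the coefficient of $y^m$ in $e^{Zy}B(y)^{m+1}$, where $B(y):=(y/2)/\sinh(y/2)$.
It turns the factorization of $\Phi_S$ into
\begin{equation}\label{series}
(1-w+we^{\beta y})\,e^{zy}B(y)^{m+1}\equiv B(\beta y)^{m+1}\pmod{y^{m+1}},
\end{equation}
where $z:=m|S|\alpha+(\beta-1)(m-1)/2$. All denominators here are prime to $p$, since $p>m+1$. The coefficients of $y$ and $y^2$ give
\begin{equation}\label{moments}
z+w\beta=0,\qquad 12\beta^2w(1-w)=(m+1)(1-\beta^2).
\end{equation}
With $S=\{0\}$ the first equation shows that $c\in\F_p$, so $p\nmid n$ and $w=|S|/n$.
Since $m(n\alpha+\beta)=md\equiv m-1$, that equation then becomes $(\beta-1)(n-2)\equiv0\pmod p$.

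If $n\ge3$ then comparing the second equation for $|S|=1$ and $|S|=2$ gives $n\equiv3$. Hence $\beta\equiv1$, so $w(1-w)=0$ and $n\equiv1$, a contradiction.
Thus $n=2$ and $w=1/2$, and \eqref{moments} gives $3\beta^2=(m+1)(1-\beta^2)$, which is the stated congruence.
If $m\ge4$ then the coefficient of $y^4$ in the logarithm of \eqref{series} gives $15\beta^4=(m+1)(1-\beta^4)$. Together these imply $4\beta^2=1$ and then $p\mid m$, which is absurd.
\end{proof}

\section{The case that the largest digit of $k$ is repeated}\label{repeated}

Let $a$ be the largest digit of $k$, and put $J_0:=\lfloor P/a\rfloor$. Then $f^{J_0}$ is reduced and $P<(J_0+1)a$. Since $p$ is prime, we even have $P\le(J_0+1)a-2$ if $a\ge2$.

\begin{theorem}\label{thm-repeated}
The digit $a$ occurs only once in $k$.
\end{theorem}

\begin{proof}
Suppose it occurs $b\ge2$ times, and put $J:=J_0$ and $\nu:=d-ab$.
The digits are not all equal, since otherwise $f^J$ is a single term of degree at least $2Ja>P$. Let $a'\le\nu$ be the largest digit smaller than $a$.

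Starting from $g=f$ and $s=1$, we repeatedly \emph{remove} a variable: we replace $g$ by its leading coefficient in that variable, and update the relation $D^{p-s}g^J=0$ by Lemma~\ref{growth}.
If the two largest exponents of the variable in $g$ are $\alpha>\alpha'$, then we may increase $s$ by $\alpha-\alpha'-1$. If $\alpha$ is its only exponent, then we may increase $s$ by $J\alpha$.

First remove $x_0$, after which $s=a-a'$ and $g$ has at most $b$ terms. Then remove variables having several exponents until one term remains.
If this takes fewer than $b$ steps in all, then
\[
P\ge a-a'+J(a+\nu)\ge(J+1)a,
\]
which is false. If it takes $b$ steps and one of them has $\alpha<a$, then $a\ge2$ and $\nu\ge a'+\alpha'$, so that
\[
P\ge(a-a')+(\alpha-\alpha'-1)+J(a+\nu-\alpha)\ge(J+1)a-1,
\]
which is also false.

So after $x_0$ is removed, $g$ has exactly $b$ terms, and each variable with several exponents has exponent $a$ in all but one of them. Call it a defect of the exceptional term.
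Each term has $b-1$ exponents equal to $a$. It follows that all terms have the same number of defects, and then that this number is $1$. Hence
\[
g=x^\eta(y_1\cdots y_b)^a\sum_{i=1}^bc_i'\,y_i^{-\delta},
\]
where the $y_i$ are distinct variables not occurring in $x^\eta$, the $c_i'$ are nonzero, $0<\delta\le a$, and $|\eta|=\nu-(a-\delta)$.

If $a=1$ then $b=d\ge3$ and $J=P$. Removing $y_3,\dots,y_b$ gives $D^P(c_1'y_2+c_2'y_1)^P=0$, so $c_1'+c_2'=0$. The same holds for every pair of the $c_i'$, which is impossible.

If $a\ge2$ and $\nu=0$, then start again with $s=\min(m,J)$ and remove $x_0,y_2,\dots,y_b$.
All exponents in $g^J$ lie in $\{0,a,\dots,Ja\}$, so each step increases $s$ by $(a-1)\min(s,J)$.
Since $Ja\le P\le m(ab-1)$ we have $J\le mb-1$, and also $a^{b-1}\ge a+b-2$.
Thus after $b-1$ steps we have $s\ge\min(ma^{b-1},Ja)\ge J+a-1$, and the last step gives $s\ge(J+1)a-1>P$. This contradicts Lemma~\ref{growth}.

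Therefore $\nu>0$. Suppose that $\eta\ne0$. Removing $y_3,\dots,y_b$ and the variables of $x^\eta$ gives $s\ge a-a'+J|\eta|>J$.
Now $g^J$ has $J+1$ terms, so removing $y_1$ increases $s$ by $J(a-1)$ and leaves a multiple of $y_2^{J(a-\delta)}$.
This yields the contradiction $P\ge a-a'+J(a+\nu-1)\ge(J+1)a-1$.

So $\eta=0$ and $a-\delta=\nu>0$, which means that $b$ distinct $M_i$ involve the same $b+1$ variables.
The support of the digit vector is therefore a coset of a subgroup $H$ of order $b+1\ge3$, on which the digits are $a,\dots,a,a-\delta$.
Up to permuting rows and columns, the matrix of exponents of the $M_i$ is block diagonal with eigenvalues $d$ and $-\delta$.
If $p\nmid d$ then $k$ is nonsingular and $f_{[1]}\ne0$. Hence $m\ge2$ by Proposition~\ref{sums}(b), and this contradicts Theorem~\ref{thm-nonsing}.

So $p\mid d$, and we claim that $f_{[1]}=f_{[2]}=0$.
If $d>p$ then $f_{[r]}=0$ for some $r$ with $2\le r\le p$, and the claim follows from the last identity in \eqref{taylor}.
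If $d=p$ then $f_{[1]}=0$ and $(x_0+f)^2$ is reduced, so Proposition~\ref{sums}(c) gives $(1+f(\one))f_{[2]}=0$. Here $1+f(\one)=F(1)\ne F(0)=0$, which proves the claim.
Finally, let $\ell:=\theta_u-\theta_v$ for distinct $u,v\in H$. Then $\ell(\ell+\delta)f$ has exactly one term, but by the claim it vanishes at $\one$.
\end{proof}

From now on we assume $k_0=a$, and we let $a_2=k_h$ (with $h\ne0$) be the second largest digit. Put $\mu:=d-a$.
Then $a\ge2$, the $M_i$ are distinct, and removing $x_0$ from $f^{J_0}$ shows that
\begin{equation}\label{vertex}
J_0\mu+a-a_2\le P\le(J_0+1)a-2.
\end{equation}
In particular $d-a_2\le P$.

\section{The case that $n=2$}\label{two}

\begin{theorem}\label{thm-two}
If $n=2$ then one of cases \textup{(a)--(d)} of Theorem~\ref{main} holds.
\end{theorem}

Here $\beta:=k_0-k_1$ satisfies $0<\beta\le d$ and $\beta\equiv d\pmod2$, and $k$ is nonsingular.
If $m=1$ then $d=p$, and $f_{[1]}=0$ gives $c_0=c_1$. In view of Theorem~\ref{thm-nonsing}, in all cases we have $c\in\F_p^*$, $m\le3$ and $d=1+P/m$.
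We begin by making the power sums explicit. For even $j$ put $Q_j(V):=(V^2-1^2)(V^2-3^2)\cdots(V^2-(j-1)^2)$.

\begin{lemma}\label{explicit}
Let $j\le P$ be even, and let $J\le j$ be a positive multiple of $m$.
Let $E_{j,J}$ be the average of $Q_j(u\beta+v-w)$ over all $2^j$ choices of $j$ signs $\pm1$, where $u$ is the sum of the first $J$ signs, $v$ is the sum of the others, and $w$ is any integer with
\[
w\equiv J/m+1\pmod2,\qquad|u\beta-w(p+1)|\le p+J-1.
\]
Then $\Sigma_j:=\sum_J\binom jJ(2c)^JE_{j,J}$ vanishes in\/ $\F_p$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{sums}(c) with $L=(x_0+x_1)/2$ and $\rho=(j,0)$.
The monomials of $(x_0+x_1)^{j-J}(M_0+M_1)^J$ have degree $j+JP/m$, so only positive multiples $J$ of $m$ contribute.
These monomials correspond to the choices of signs, and their two exponents differ by $U:=u\beta+v$. Note that $|U-w(p+1)|\le p+j-1$.

Each substitution changes the difference of exponents by $\pm(p+1)$. Thus the reduction $x^e$ has $e_0-e_1=U':=U-w'(p+1)$ for some $w'$.
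If $|e|=P+j$ then $|U'|\le P-j$ and $w'\equiv w\pmod2$, so $w'=w$ and $2^jj!\binom{e_0}j\equiv Q_j(U-w)\pmod p$.
Otherwise $|e|=j$ and the monomial contributes nothing. In that case $|U'|\le j$ and $w=w'\pm1$, with $\pm U'\ge2-j$, so that $Q_j(U-w)\equiv Q_j(U'\mp1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-two}]
Once the size of $\beta$ fixes the integers $w$, each $E_{j,J}$ is an explicit polynomial in $\beta$. We record the results of expanding them.

\emph{Suppose $m=1$}, so that $\beta$ is odd and $\beta<p$. From $\Sigma_2=0$ we get $2c(1-\beta)=\beta$, whence $\beta\ge3$ and $p\ge5$.
Substituting for $c$ gives $\Sigma_4=4\beta^3R/(1-\beta)^3$, where
\[
R=\begin{cases}
(2\beta-1)(4-\beta^2)&\text{if }\beta>p/2,\\
(2\beta-1)(4-9\beta^2)&\text{if }p/3<\beta<p/2,\\
(3\beta-2)(12\beta^2-7\beta+2)&\text{if }\beta<p/3.
\end{cases}
\]
In the first two ranges the only possible odd roots are $p-2$, $(p+2)/3$ and $(p+1)/2$, which give (a), (b) and (c).
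In the third range we have $p\ge11$ and $12\beta^2-7\beta+2=0$. Here $\Sigma_6=6\beta^3R'/(1-\beta)^5$, where for $5\beta<p$
\begin{align*}
R'={}&2850\beta^7-4470\beta^6+3780\beta^5-5835\beta^4\\
&+6824\beta^3-4096\beta^2+1264\beta-176,
\end{align*}
and for $5\beta>p$ we must subtract $\frac{15}4\beta^3(25\beta^2-4)(5\beta-4)(5\beta-1)$.
Modulo the quadratic these two polynomials equal $6\beta^6(241-557\beta)$ and $\frac{81}4\beta^6(74-3\beta)$.
Eliminating $\beta$ shows that $p$ divides $3^3\cdot7\cdot1999$ or $2^4\cdot7\cdot191$, respectively. So $(p,\beta)$ is $(1999,1881)$ or $(191,152)$, contrary to $\beta<p/3$.

\emph{Suppose $m=2$}, so that $2\beta^2=1$ and $p\ge7$. Then $E_{4,2}=1$ and $E_{4,4}=2$, whence $4c^2=-3$.
If $p=7$ then $\beta=2$ and $c=\pm1$, which is (d). Let $p>7$. We have $E_{6,2}=28$ and $E_{6,4}=56-72\beta$.
Also $E_{6,6}$ is $-6$, minus $\frac{459}8(6\beta-5)$ if $6\beta>p$, plus $\frac{63}4(4\beta-5)$ if $4\beta>p$.
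Combining $\Sigma_6=0$ with $2\beta^2=1$ gives the following.
\[
\begin{array}{c|c|c|c}
\text{range}&\Sigma_6=0&p\text{ divides}&(p,\beta)\\ \hline
\beta<p/6&540\beta=359&7\cdot2417&(2417,775)\\
p/6<\beta<p/4&54\beta=-163&25111&(25111,462)\\
\beta>p/4&270\beta=107&23\cdot1087&(23,9),\ (1087,560)
\end{array}
\]
The first two pairs lie outside their ranges, the third has $\beta\not\equiv d\pmod2$, and the fourth has $\beta>d$.

\emph{Suppose $m=3$}, so that $7\beta^2=4$ and $p\ge13$. We may take $w=0$ for $J=3$ and $w=\pm1$ for $J=6$. The equations $\Sigma_6=\Sigma_8=0$ become
\[
80+(2c)^3(8-35\beta)=0=460+(2c)^3(404-665\beta).
\]
Together with $7\beta^2=4$ they give $358\beta=265$, and then $p\mid3\cdot7027$. So $(p,\beta)=(7027,6380)$, contrary to $\beta\le d$.
\end{proof}

\section{The case that $n\ge3$ and $k\equiv1\pmod{p-1}$}\label{niho}

\begin{theorem}\label{thm-niho}
If $n\ge3$ and $m=1$ then case \textup{(e)} or \textup{(f)} of Theorem~\ref{main} holds.
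\end{theorem}

\begin{proof}
By \eqref{vertex} we have $d\le2P$, so $d=p$, and then \eqref{vertex} forces $a>p/2>\mu$.
Thus no $M_i^2$ is reduced, and for $i\ne0$ the only possible term of $\overline{f^2}$ divisible by $(x_0x_i)^{(p+1)/2}$ is $M_0M_i$.
By Lemma~\ref{count} this monomial is not reduced, so $k$ has exactly two nonzero digits and their positions differ by $\pm i$.
As this holds for every $i\ne0$, we have $n=3$.

Shift the digits to be $(\alpha,\beta,0)$, where $\alpha+\beta=p$. From $f_{[1]}=0$ we get $c\in\F_p$.
One substitution sends $M_0M_1$ to $x_0^\alpha x_2^{\beta+1}$, and sends $M_0^2$ to $x_0^{2\alpha-p}x_1^{2\beta+1}$ or $x_0^{2\alpha}x_1^{2\beta-p}x_2$ according as $\alpha>\beta$ or $\alpha<\beta$.
Apply Proposition~\ref{sums}(c) with $L=x_0$ and $\rho=(2,0,0)$. Further substitutions do not matter, since a non-reduced monomial $x^e$ of degree $p+1$ has $\binom{e_0}2\equiv0$. We obtain
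\begin{equation}\label{cvalue}
\alpha+c(3\alpha-2)=0\ \text{ if }\alpha>\beta,\qquad\alpha+c(3\alpha-1)=0\ \text{ if }\alpha<\beta.
\end{equation}
So $\alpha=(p+1)/2$ gives (e) and $\alpha=1$ gives (f). Suppose $\alpha$ has neither value, so that $p\ge5$.

The top-degree part of the reduction of $(x_0+f)^3$ has degree $2p+1$ and equals $3c^3G$. Here $G$ is the sum of the three cyclic shifts of $x_0^\alpha x_1^\alpha x_2^{2\beta+1}$ if $\alpha>\beta$, and of $x_0^{2\alpha}x_1^\beta x_2^{\beta+1}$ if $\alpha<\beta$. These monomials come from $M_0M_1^2$ and $M_0^2M_1$, respectively.
Since $\sum_tF(x+t)^3$ is constant, $D^PG=0$.

The leading coefficient $H$ of $G$ in $x_0$ has degree greater than $P$, so by Lemma~\ref{growth} it has at least two terms.
Hence the three exponents are $u,u,v$ with $u>v$, the polynomial $H$ has two terms, and $D^{p-(u-v)}H=0$.
If $u-v\ge2$ then we could delete one term by \eqref{euler}, contradicting Lemma~\ref{growth}. So $u=v+1$ and $3u=2p+2$.
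This says that $3\alpha\equiv2$ if $\alpha>\beta$ and $3\alpha\equiv1$ if $\alpha<\beta$, and both contradict \eqref{cvalue}.
\end{proof}

\section{The case that $n=3$ and $k\not\equiv1\pmod{p-1}$}\label{three}

\emph{In the rest of the paper $n\ge3$ and $m\ge2$}, so that $k$ is singular by Theorem~\ref{thm-nonsing}. We note that
\begin{equation}\label{pair}
a+a_2\le P.
\end{equation}
This is clear if $d\le P$. Otherwise $0<d-P\le a_2$, and Lemma~\ref{count} with $J=1$, $s=2$ and $x^\rho=x_0^{d-P}$ shows that three digits are at least $d-P$. This implies \eqref{pair}.

\begin{theorem}\label{thm-three}
We have $n\ne3$.
\end{theorem}

\begin{proof}
Suppose $n=3$. The exponent vectors of the $M_i$ are linearly independent over $\mathbb Q$, since the digits are not all equal. So for $J\le P$ every reduced $M^j$ with $|j|=J$ occurs in $\overline{f^J}$.
Modulo $p$ the differences of these vectors span a shift-invariant line, so distinct terms of $\overline{f^J}$ have distinct exponents of $x_0$.
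By Lemma~\ref{count}, if $\overline{f^J}\ne0$ then its degree in $x_0$ exceeds $Jd-P$. Taking $J=\lceil2P/d\rceil$, we see that every reduced $M^j$ has degree less than $2P$.

Applying this to $M_0M_1$ and to $(M_0M_1M_2)^{\lfloor P/d\rfloor}$ gives $P/2<d<2P/3$, and in particular $p\ge7$.
So $M_0^2M_1M_2$ is not reduced, whence $d+a>P$ and $3a>P$.
The exponents of $x_0$ in $\overline{f^3}$ therefore have the form $d+k_u-k_v$, and at most three of them exceed $d$.
If $m=2$ then $d=P/2+1$ and $a\ge P/2$, so some digit is zero; since $d+a>P$, at most two exponents then exceed $d$.
As $3d-P>d$, the number of terms of $\overline{f^3}$ divisible by $x_0^{3d-P}$ lies between $1$ and $\min(m,3)$. This contradicts Lemma~\ref{count}.
\end{proof}

\section{The case that $n\ge4$ and $a\le d/2$}\label{moderate}

\begin{theorem}\label{thm-moderate}
We have $\mu<a$.
\end{theorem}

We begin with a lemma which is also used in the next section.

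\begin{lemma}\label{support}
Let $x^e=M^j$ be reduced, with $1\le|j|\le P$, and put $T:=\{i:j_i>0\}$.
Suppose that $\mu'<a$ is an integer with $\sum_{l\in T\setminus\{i\}}k_{l-i}\le\mu'$ for every index $i$. Then
\[
|T|(a-\mu'-1)+\sum_{l\notin T}e_l<P.
\]
\end{lemma}

\begin{proof}
Put $\rho_l:=e_l-(a-\mu'-1)$ for $l\in T$, and $\rho_l:=0$ otherwise.
Let $j'\ne j$ satisfy $|j'|=|j|$, and put $Z:=\{l:j_l'<j_l\}\subseteq T$.
In passing from $M^j$ to $M^{j'}$ we discard at least $|Z|$ factors, each of degree at least $a$ in the variables indexed by $Z$. We insert equally many factors, each of degree at most $\mu'$ in those variables.
So one of these variables loses at least $a-\mu'$ from its exponent, and $x^\rho\nmid M^{j'}$. Now apply Lemma~\ref{count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-moderate}]
Suppose that $\xi:=\mu-a\ge0$. Put $J:=J_0$, $\nu:=\mu-a_2$ and $s:=\max(2,\lfloor J/2\rfloor+1)$.
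By \eqref{vertex} we have $p\ge5$ and $Ja+\nu\le P$. Also $J\mu<P<md\le2m\mu$, so $s\le m$; and $J+1+s\le p$ since $J\le P/2$.
The polynomial $f^{J+1}$ has degree greater than $2P$. So by Lemma~\ref{count}, if $G:=\overline{f^{J+1}}$ is nonzero then its leading coefficient in $x_0$ has more than $s$ terms.

Let $I$ be the set of $i\notin\{0,-h\}$ for which $M_0^JM_i$ is reduced.
Every digit other than $k_0$ and $k_h$ is at most $\nu$, so $I$ contains all $i\notin\{0,\pm h\}$. Thus $I$ is nonempty, and we put $\alpha:=\max_{i\in I}k_{-i}$.
Consider the reduced products of $J+1$ of the $M_i$ which are divisible by $x_0^{Ja+\alpha}$.
Such a product which involves an index $i\in I$ must be $M_0^JM_i$ with $k_{-i}=\alpha$. Call the other products \emph{special}.
We claim that special products have distinct exponents of $x_0$, and that none of them cancels a term $M_0^JM_i$ with $i\in I$.

If $h\in I$ or $2h=0$ then special products involve only $M_0$ and $M_{-h}$. The claim follows, because the exponent vectors of the $M_i$ lie on a sphere and so no three are collinear.
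Otherwise $Ja_2+a>P$, so \eqref{pair} and \eqref{vertex} give $J\ge2$ and $2\nu<a_2$.
Then a special product contains $M_h$ at least once (being reduced) and at most once (being divisible by $x_0^{Ja}$). So it is $M_0^{J-u}M_{-h}^uM_h$, and these have distinct exponents of $x_0$.
If it equals $M_0^JM_i$, then the exponent of $x_{-h}$ forces $u=1$. Comparing the variables of exponent at least $a_2$ in $M_0M_i=M_{-h}M_h$ then gives $i=2h$ and $4h=0$.
Cancellation would mean $c_0c_{2h}=-Jc_hc_{3h}$. Together with its $p^h$-th power this gives $J^2\equiv1\pmod p$, which is impossible for $2\le J\le P/2$. This proves the claim.

It follows that $G$ has degree $Ja+\alpha$ in $x_0$, and that $k_{-i}=\alpha$ for at least $s$ indices $i\in I$. Thus $\nu\ge s\alpha$ and $\mu\ge(s+1)\alpha$.
Fix such an index $i\ne h$, and note that $k_i\le\alpha$.
One or two terms of $G$ are divisible by $x_0^{Ja+\alpha}x_i^{Jk_i+a_2+1}$, so by Lemma~\ref{count} this monomial has degree greater than $(J+1)d-P$.
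With \eqref{vertex} this gives $J(\alpha-\xi)>\nu-\alpha\ge(s-1)\alpha$. Hence $\alpha>\xi$ and $J\ge s$.

Now $M_0^JM_i^s$ is reduced, since its exponents are at most $\max(Ja+s\alpha,J\mu)$.
At least three digits other than $k_0$ are at least $\alpha$, so Lemma~\ref{support} applies with $\mu'=\mu-\alpha<a$. It gives
\begin{align*}
P&>2(\alpha-\xi-1)+(J+s)(\mu-\alpha)\\
&=(J+1)a-2+(J-1)\xi+(s-1)\mu-(J+s-2)\alpha.
\end{align*}
Since $J\le2s-1$ we have $(s-1)\mu\ge3(s-1)\alpha\ge(J+s-2)\alpha$, so this contradicts \eqref{vertex}.
\end{proof}

\section{The case that $n\ge4$ and $a>d/2$}\label{dominant}

The following result completes the proof of Theorem~\ref{main}. It is the only place where the hypothesis $p^n>C_0$ is needed.

\begin{theorem}\label{thm-dominant}
If $n\ge4$, $m\ge2$ and $\mu<a$, then $p^n$ is bounded by an effectively computable absolute constant.
\end{theorem}

Write $\|\cdot\|$ for the maximum norm. For any integer vector $\Delta$, the exponent vector $e$ of $M^\Delta$ satisfies
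\begin{equation}\label{diag}
|e_l-a\Delta_l|\le\mu\|\Delta\|\ \text{ for all }l,\qquad\text{so}\qquad\|e\|\ge(a-\mu)\|\Delta\|.
\end{equation}
Hence the $M^j$ are distinct, and for $J\le P$ every reduced $M^j$ with $|j|=J$ occurs in $\overline{f^J}$.
Lemma~\ref{support} applies with $\mu'=\mu$. Since $k$ is singular, the digits $k_1,\dots,k_{n-1}$ are not all equal, and in particular $a_2>0$. Put $N:=\lfloor P/d\rfloor$.

\begin{lemma}\label{sizes}
We have $N<m<d$ and $n\ge N+2$.
\end{lemma}

\begin{proof}
Since $P\le m(d-1)$ we have $N<m$. Suppose $d\le m$, and let $d'$ be maximal with $D^{d'}f\ne0$.
As $\partial_0^{a_2+1}f$ is a single term, we have $d'\ge d-a_2-1\ge1$.
Proposition~\ref{sums}(a) with $J=\lfloor P/d'\rfloor$ and $s=p-Jd'$ gives $\overline{(D^{d'}f)^J}=0$, so $J(d-d')>P\ge Jd'$.
Hence $d\le2a_2+1$, which means that the only nonzero digits are $a$ and $a-1$.
Lemma~\ref{support} for $(M_0M_i)^{J_0}$ with $i\notin\{0,\pm h\}$ now gives $2J_0(a-1)<P$, contrary to \eqref{vertex}. So $m<d$.

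Suppose $n\le N+1$, and put $J:=nN\le P$. Then $\overline{f^J}$ contains $(\prod M_i)^N$.
Take a term of $\overline{f^J}$ whose exponents of $x_2,\dots,x_{n-1}$ are lexicographically largest. It is unique because $\lambda_0\ne\lambda_1$.
Its degree in $x_0,x_1$ is at least $2P-n(P-Nd)\ge P$, which contradicts Lemma~\ref{count}.
\end{proof}

\begin{lemma}\label{largep}
The prime $p$ is effectively bounded in terms of $n$.
\end{lemma}

\begin{proof}
Let $x^e$ be $(\prod M_i)^N$ if $N\ge1$, and $M_0M_1$ if $N=0$. This is a reduced product of $J\le n^2$ factors, with $|e|>2P$ and $e_0,e_1>P/2$.
The number $\tau$ of terms of $\overline{f^J}$ is bounded in terms of $n$.

If $p$ is large then there are more than $P/2$ vectors $\rho\le e$ with $|\rho|=|e|-P-\tau$ which differ from one another only in their first two entries.
They have distinct values of $\lambda\cdot\rho$, so one of them satisfies $\lambda\cdot(e-\rho-\sigma)\ne0$ for every multi-index $\sigma$ with $|\sigma|<\tau$.
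Then $H:=\partial^\rho\overline{f^J}$ is nonzero of degree $P+\tau$. Since $D^PH=0$, we have $(\partial^\sigma H)(\one)=0$ for $|\sigma|=\tau$. Evaluating
\[
\sum_u\lambda_u\theta_u\,\partial^\sigma H=\bigl(\lambda\cdot(e-\rho-\sigma)\bigr)\,\partial^\sigma H
\]
at $\one$ extends this to all $|\sigma|\le\tau$ by descending induction.
But fewer than $\tau$ operators $\theta_u-\alpha$ turn $H$ into a single term, which does not vanish at $\one$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-dominant}]
By Lemma~\ref{largep} it suffices to obtain a contradiction for large $n$. All implied constants below are absolute and effective.

Suppose $N=0$. Choose a set $T$ of three indices whose nonzero differences $l$ all satisfy $l\ne h$ and $k_l\le\mu/6$.
Then $\prod_{i\in T}M_i$ is reduced because $d-a_2\le P$, and Lemma~\ref{support} gives $P>3(a-1)-\mu\ge2(a-1)\ge P$. So $N\ge1$.

Averaging Lemma~\ref{support} for $\prod_{i\in T}M_i^t$ over all sets $T$ of size $\tau\le n$ gives
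\begin{equation}\label{average}
\tau(a-\mu-1)+t\mu\tau\,\frac{n-\tau}{n-1}\le P-1\qquad(1\le t\le N,\ t\tau\le P).
\end{equation}
The choice $t=1$, $\tau=P$ shows that $n\le p^3$. So $p$ is large, and so is $d>\sqrt P$.
If $n\ge12(N+1)$ then for $t=1$ and $\tau=6(N+1)$ the left side of \eqref{average} is at least $\tau(a-1)/2\ge\tau d/6>P$.
Hence $n<12(N+1)$, and $N$ is large.
The choice $t=N$, $\tau=\lfloor N/2\rfloor$ now gives $\mu=O(d/N)$. Finally $t=1$, $\tau=n$ gives
\begin{equation}\label{nearly}
nd\le P+Cd
\end{equation}
for an absolute positive integer $C$.

Let $s$ be a large absolute constant. We may assume $s\le N<m$. Put $J:=\min(nN,p-s)$, so that $\overline{f^J}\ne0$.
For a set $S$ of indices, let $\mathcal E_S$ be the set of terms of $\overline{f^J}$ whose exponents outside $S$ are lexicographically largest.
By \eqref{diag} and the bound on $\mu$, there is an absolute $\varepsilon>0$ with this property: if $M^j,M^{j'}\in\mathcal E_S$ have exponent vectors within $\varepsilon P$ of each other, then $\Delta:=j-j'$ vanishes outside $S$.
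Indeed, for $l\notin S$ we have $a|\Delta_l|\le\mu\varepsilon P/(a-\mu)=O(\varepsilon a)$. Call two such terms \emph{close}.

Suppose first that $J=nN$. Choose $l\notin\{0,1\}$ with $k_l\ne k_{l-1}$, and put $S:=\{0,1,v\}$ with $v\notin\{0,1,l\}$.
Keep those terms of $\mathcal E_S$ whose exponent of $x_v$ is within $Cd$ of its maximum on $\mathcal E_S$.
They are exactly the terms of $\overline{f^J}$ divisible by a certain $x^\rho$ with $|\rho|\le(n-2)P-Cd$, and this is at most $Jd-P$ by \eqref{nearly}.
By \eqref{diag}, $j_v$ takes $O(1)$ values on these terms.
If two of them are close and have the same $j_v$, then $\Delta$ is supported on $\{0,1\}$. The exponent of $x_l$ then gives $\Delta_0(k_l-k_{l-1})=0$, so $\Delta=0$.
By the pigeonhole principle we have kept $O(1)$ terms. This bound does not depend on $s$, so for large $s$ it contradicts Lemma~\ref{count}.

Now suppose that $J=p-s<nN$. Then $d\le n$, so $\mu=O(1)$.
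We can therefore choose $S$ of size $C+2$ such that no two of the $M_u$ with $u\in S$ share a variable.
By \eqref{nearly} and $N<d$ we have $n-d\le C$, so $nP-Jd\le(C+1)P$.
Thus $\mathcal E_S$ is the set of terms divisible by a certain $x^\rho$ with $|\rho|\le(n-|S|)P\le Jd-P$.
If two of these terms are close, then for $u\in S$ the exponent of $x_{u+h}$ gives $a_2\Delta_u=0$, so $\Delta=0$.
Hence $|\mathcal E_S|=O(1)$, which again contradicts Lemma~\ref{count}.
\end{proof}

\end{document}
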